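\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Mvar}{\mathcal M_{\mathrm{var}}}
\newcommand{\Mtwo}{\mathcal M_{\mathrm{two}}}

\title{Sharp Rates, Tails, and Round Complexity\\
in Quantum Discrete Simulation Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum mean estimation speeds up the selection of the best of $K$ simulated
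decisions. For a budget of $T$ queries, \citet{hu2026rate} placed the minimax
expected optimality gap between $\Omega(K/T)$ and $O(K\log T/T)$. We remove
the logarithmic factor and determine which tail bounds on the gap can be
guaranteed. Suppose that the outputs have variance at most $\sigma^2$ and that
the budget is allocated in $r$ rounds. To ensure that the gap reaches $\eps$
with probability at most $e^{-L(\eps)}$, simultaneously for all
$\eps\ge\eps_0$, a budget of order
$\sigma K\int_{\eps_0}^{\infty}(L(\eps)+\log^{(r)}K)\,\eps^{-2}\,d\eps$
is necessary and sufficient, where $\log^{(r)}$ is the $r$-fold logarithm.
The lower bound rests on a change-of-measure inequality for adaptive quantum
algorithms. The upper bound is attained by a multiscale elimination
algorithm, called \textsc{MUSE}. It follows that the minimax expected gap is
of order $\min\{1,\sigma K\log^{(r)}K/T\}$ with $r$ rounds, and of order
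$\min\{1,\sigma K/T\}$ with no limit on rounds. We also characterize, up to a
constant factor, the attainable exponents of the probability of false
selection as functions of the margin $\Delta$ of the best decision. An
exponent linear in $\Delta$ is attainable for any given $\Delta$, but no
quantum algorithm attains it for all $\Delta$.
\end{abstract}

\section{Introduction}

A quantum computer can estimate the mean of a simulation output with
quadratically fewer calls to the simulator than a classical computer needs
\citep{montanaro2015,kothari2023}. \citet{hu2026rate} recently carried this
speedup over to fixed-budget discrete simulation optimization, also called
ranking and selection (R\&S). With $K$ decisions, one quantum oracle per
decision, and $T$ queries, they showed that every algorithm has worst-case
expected optimality gap $\Omega(K/T)$. Their algorithm \textsc{QUEST}
guarantees $O(K\log T/T)$ using $O(\log T)$ rounds of budget allocation.

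The ratio of these bounds grows without limit, even for two decisions. The
expected gap also says little about the risk of a poor recommendation, or
about how often the budget must be reallocated. We therefore ask:
\begin{center}
\textit{What is the exact convergence rate, which tail bounds on the
optimality gap can be guaranteed, and how many rounds of allocation do they
require?}
\end{center}
There are three obstacles.
\begin{itemize}
\item \textbf{Confidence at Many Scales.} A quantum mean estimator is tuned
to one accuracy and one failure probability, and it promises nothing when it
fails. Making failures negligible in expectation by giving them probability
$1/T$ costs a factor $\log T$.
\item \textbf{Many Decisions.} Requiring all $K$ estimates to be accurate
costs a factor $\log K$. To avoid it, an algorithm must tolerate some wrong
estimates and the possible loss of the optimal decision.
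\item \textbf{Additive Lower Bounds.} Existing arguments bound the cost of
one test at one accuracy. We need to show that the costs at different
accuracies add up, even though the same queries might serve all of them.
\end{itemize}

The following picture explains the answer. Ruling out an error of size $\eps$
with confidence $1-e^{-L}$ takes about $\sigma L/\eps$ queries per decision.
With sub-Gaussian outputs, one classical sample mean gives the best order of
confidence at every $\eps$ at once. Quantum queries cannot be reused in this
way: each of the scales $\eps_0,2\eps_0,4\eps_0,\ldots$ has to be paid for.
Coarse scales are cheap, however. A small expected gap only requires $L$ to
grow by a constant from one scale to the next, and then the total cost is a
constant multiple of the cost of the finest scale.

\subsection{Main Contributions}

Let $\ell_0=K$ and $\ell_{j+1}=\max\{1,\log\ell_j\}$, so that $\ell_r$ is the
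$r$-fold natural logarithm of $K$, truncated at one. Let $\log^*K$ be the
least $j$ with $\ell_j=1$, and put $\ell_\infty=1$. All constants hidden in
$O$, $\Omega$, and $\Theta$ below are universal.
\begin{itemize}
\item We prove that the minimax expected optimality gap is
$\Theta(\min\{1,\sigma K/T\})$. This closes the gap left by
\citet{hu2026rate}, and it needs only bounded variance in place of
sub-Gaussian outputs. With unequal variance bounds $\sigma_x^2$, the factor
$\sigma K$ becomes $\sum_x\sigma_x$
(Theorems~\ref{thm:minimax} and~\ref{thm:unequal}).
\item We determine the budget needed for a prescribed tail bound on the gap
with any number of rounds (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
As a result, the minimax $p$-norm of the gap with $r$ rounds is
$\Theta(\min\{1,\sigma K(p+\ell_r)/T\})$. A single round already replaces the
factor $\log T$ of \textsc{QUEST} by $\log K$, and $\log^*K$ rounds remove it.
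\item We prove a change-of-measure inequality that bounds a weighted integral
of Kullback--Leibler divergences by the expected number of queries to one
decision (Lemma~\ref{lem:com}). It allows quantum memory and intermediate
measurements, and all of our lower bounds follow from it.
\item We show that a false-selection exponent $\Gamma(\Delta)$ can be attained
for all margins $\Delta$ exactly when
$\int_0^\infty\Gamma(\Delta)\Delta^{-2}d\Delta$ is at most of order
$1/(\sigma K)$ (Theorem~\ref{thm:exponent}).
\end{itemize}

\subsection{Related Literature}

The closest work is \citet{hu2026rate}, whose problem and oracle we adopt.
\citet{wang2025} study best-arm identification with separate quantum oracles
at fixed confidence. A stronger oracle, which addresses all decisions in
superposition, permits a $\sqrt K$ dependence \citep{wang2021,hu2026grover}.
For that oracle, \citet{bae2026} obtains the optimal $\Theta(\sqrt K/\eps)$
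queries at constant confidence. \citet{wu2026} studies fixed budgets of
noiseless quantum comparisons. These oracles are not available in the model
considered here.

Our lower bounds build on the polynomial method \citep{beals2001}, which
\citet{mande2026} use to find the cost of high-confidence phase estimation.
\citet{liu2026a} and \citet{hu2026regret} apply trigonometric polynomials to
cumulative regret with separate oracles. We follow the latter in the formal
description of algorithms and in the choice of two-point instances. These
arguments bound one acceptance probability that is small on an interval. We
instead factor the probability of each complete measurement record and
average its logarithm, which yields a bound that is additive over scales.
\citet{liu2026b} prove a posterior Fisher information bound for adaptive
queries in linear bandits.

The integral in our results is the logarithmic integral that governs the
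decay of Fourier transforms of compactly supported functions
\citep{ingham1934}. \citet{imai2009} connect phase estimation with such
transforms and observe that the optimal protocol depends on the confidence
level. \citet{knill2007} note that exponential tails can be obtained at a
logarithmic overhead. To our knowledge, neither Lemma~\ref{lem:com} nor the
resulting characterizations for selection have appeared before.

Our algorithm combines known devices. Median elimination removes the factor
$\log K$ at a single accuracy and confidence level \citep{evendar2006}.
Elimination schedules based on iterated logarithms appear in
\citet{agarwal2017} and \citet{jin2019}, and the former also prove classical
round lower bounds. Repeating coarse stages more often is familiar from phase
estimation \citep{knill2007,higgins2009}. Merging estimates by intersecting
confidence intervals is an idea of \citet{lepski1990}, used for mean
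estimation by \citet{devroye2016}. Our contribution on this side is a
combination whose cost matches the lower bound for every tail requirement and
every number of rounds.

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:lower} gives the
lower bound, and Section~\ref{sec:alg} gives the algorithm and the minimax
rates. Section~\ref{sec:more} treats false selection and unequal variances,
and Section~\ref{sec:end} concludes. Proofs not given in the text are in the
appendix.

\section{Quantum Discrete Simulation Optimization}\label{sec:model}

This section defines the performance measures and then the algorithms to
which our bounds apply.

\subsection{Discrete Simulation Optimization}

Let $\X$ be a set of $K\ge2$ decisions. Simulating $x\in\X$ produces an output
$Y(x,\xi_x)$, where $\xi_x$ has mass function $p_x$ on a finite set $\Xi$.
Write $y(x)=\E[Y(x,\xi_x)]$, and let $x^\star$ maximize $y$. An algorithm that
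recommends $\hat x$ incurs the optimality gap
\[
G=y(x^\star)-y(\hat x).
\]

\begin{assumption}\label{ass}
A number $\sigma\ge1/2$ is known such that
$\operatorname{Var}(Y(x,\xi_x))\le\sigma^2$ for all $x$. All means $y(x)$ lie
in $[0,1]$.
\end{assumption}

\begin{remark}
Let $\Mvar$ be the class of instances satisfying Assumption~\ref{ass}. It
contains the class $\mathcal M$ of \citet{hu2026rate}, in which the centered
outputs are $\sigma$-sub-Gaussian. We allow $\sigma$ to depend on $K$ and $T$.
\end{remark}

We describe a requirement on the distribution of $G$ as follows.

\begin{definition}[Confidence Profile]
A profile consists of a number $\eps_0\in(0,1/4]$ and a nondecreasing function
$L:[\eps_0,\infty)\to[3,\infty)$ that is constant on $[1/4,\infty)$. An
algorithm \emph{meets} the profile on a class of instances if, for every
instance $\nu$ in the class,
\[
\PP_\nu(G\ge\eps)\le e^{-L(\eps)}\qquad\text{for all }\eps\ge\eps_0 .
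\]
The \emph{cost} of the profile is
$J=\int_{\eps_0}^\infty L(\eps)\,\eps^{-2}\,d\eps$.
\end{definition}

\begin{remark}
The condition $L\ge3$ asks for roughly $95\%$ confidence at the finest scale.
A constant profile $L=\log(1/\delta)$ is the usual good-selection guarantee.
Since $L\ge3$, and since $[1/4,1/2]$ and $[1/2,\infty)$ contribute equally to
$J$, we have
\begin{equation}\label{eq:J}
J\ge\frac3{\eps_0},\qquad
\int_{\eps_0}^{1/2}\frac{L(\eps)}{\eps^2}\,d\eps\ge\frac J2 .
\end{equation}
\end{remark}

\subsection{Quantum Simulation Oracle and Admissible Algorithms}

\begin{definition}[Quantum Simulation Oracle; \citealp{hu2026rate}]
An instance provides, for each $x\in\X$, a unitary $\Q_x$ with
\[
\Q_x\ket0\ket0=\sum_{\xi\in\Xi}\sqrt{p_x(\xi)}\,\ket\xi\ket{Y(x,\xi)} .
\]
A query to $x$ is one use of $\Q_x$, of $\Q_x^\dagger$, or of a controlled
version of either.
\end{definition}

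Guarantees must hold for every unitary with this property. Output values are
taken to be represented exactly in the second register.

\begin{definition}[Admissible Algorithm]
An algorithm is a finite rooted tree acting on a finite-dimensional quantum
memory with a fixed initial state. Each internal node either queries a
decision specified by that node, or applies an instance-independent quantum
operation with finitely many recorded outcomes, one per child. Each leaf
specifies a recommendation. The algorithm has budget $T$ if every path
contains at most $T$ queries. We write $\PP_\nu$ for the law of the leaf and
$N_x$ for the number of queries to $x$.
\end{definition}

\begin{definition}[Rounds]
An algorithm with budget $T$ has $r$ rounds if every path splits into $r$
consecutive, possibly empty, segments as follows. At the start of segment
$s$, the algorithm announces allocations $n_s(x)\ge0$ determined by the record
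so far. It then queries each $x$ at most $n_s(x)$ times in that segment. On
every path, $\sum_{s,x}n_s(x)\le T$. The value $r=\infty$ means no
restriction.
\end{definition}

\begin{remark}
The decision to be queried is chosen classically. The algorithm may
randomize, measure at any time, entangle registers used for different
decisions, and keep quantum memory across rounds. Rounds restrict only how
often the budget is reallocated.
\end{remark}

\section{Lower Bound on the Simulation Budget}\label{sec:lower}

In this section we construct the hard instances, state the change-of-measure
inequality, and give the resulting lower bound.

Take $\Xi=\{0,1\}$ with outputs $Y(0)=1/2-\sigma$ and $Y(1)=1/2+\sigma$. Let
$W$ be a fixed unitary with $W\ket\xi\ket0=\ket\xi\ket{Y(\xi)}$. For real $u$,
define
\[
U(u)=W\left(
\begin{pmatrix}\cos(\pi/4+u)&-\sin(\pi/4+u)\\
\sin(\pi/4+u)&\cos(\pi/4+u)\end{pmatrix}\otimes \mathrm{Id}\right).
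\]
This is a simulation oracle with mean $1/2+\sigma\sin2u$. For $|z|\le1/2$, the
oracle $\Q[z]=U(\frac12\arcsin(z/\sigma))$ therefore has mean $1/2+z$. Let
$\Mtwo$ be the class of instances in which every oracle has this form.
Hoeffding's lemma gives $\Mtwo\subseteq\mathcal M\subseteq\Mvar$. When
$\sigma=1/2$, the outputs are Bernoulli.

Classical lower bounds use the fact that shifting the mean of $x$ by $z$
creates a divergence of order $z^2\,\E[N_x]$ \citep{kaufmann2016}. No bound of
this kind holds for quantum algorithms, because a measurement outcome can be
certain under one oracle and impossible under a nearby one. The next lemma
shows that a bound does hold after integrating over the shift.

\begin{lemma}[Quantum Change of Measure]\label{lem:com}
Let $\nu$ be an instance in which decision $x$ has oracle $\Q[0]$. Let $\nu^z$
be obtained from $\nu$ by replacing this oracle with $\Q[z]$. Every admissible
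algorithm satisfies
\[
\int_{-1/2}^{1/2}\frac{\KL(\PP_\nu\,\|\,\PP_{\nu^z})}{z^2}\,dz
\;\le\;\frac{\pi}{\sigma}\,\E_\nu[N_x].
\]
\end{lemma}

The integrand is nonnegative, so all shifts draw on the same allowance.
Evidence against shifts of one size leaves less for shifts of other sizes.
This leads to the main lower bound.

\begin{theorem}\label{thm:lower}
Let $1\le r\le\infty$. If an $r$-round algorithm with budget $T$ meets a
profile $(\eps_0,L)$ on $\Mtwo$, then
\[
T\ge\frac{\sigma K}{264\pi}\left(J+\frac{\ell_r}{\eps_0}\right).
\]
\end{theorem}

The proof uses Lemma~\ref{lem:com} twice. For the term $J$, we start from an
instance with equal means and show that every decision must receive
$\Omega(\sigma J)$ queries in expectation. For the term $\ell_r/\eps_0$, we
hide one good decision among competitors with randomly lowered means. The
lemma then shows that the allocation to the hidden decision can grow by at
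most one exponential per round.

\section{Quantum Simulation Optimization Algorithm}\label{sec:alg}

We now construct an algorithm that matches Theorem~\ref{thm:lower} on the
larger class $\Mvar$, and we derive the minimax rates.

\subsection{Quantum Algorithm Design}

The only quantum subroutine is the following estimator, stated after the
standard amplification by medians.

\begin{lemma}[Theorem 1.1 in \citealp{kothari2023}]\label{lem:qmc}
There is a universal constant $C_0$ with the following property. Under
Assumption~\ref{ass}, for $0<\eta\le\sigma$ and $\lambda\ge1$, a procedure
$\textsc{QMC}(x,\eta,\lambda)$ makes at most $C_0\sigma\lambda/\eta$ queries
to $x$ and returns $\hat y$ with $\PP(|\hat y-y(x)|>\eta)\le e^{-\lambda}$.
\end{lemma}

Fix a profile $(\eps_0,L)$. Put $\eps_j=2^j\eps_0$, and let $m\ge0$ be the
least index with $\eps_m\ge1/4$. Algorithm~\ref{alg:est} runs \textsc{QMC} at
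each of these scales. It uses a fine estimate only if that estimate is
consistent with all coarser ones, so the coarser scales limit the damage from
a failure at a fine scale. The parameter $w$ tightens the accuracy, and $h$
adds confidence.

\begin{algorithm}[ht]
\caption{$\textsc{MQMC}(x,w,h)$: multiscale mean estimation}\label{alg:est}
\begin{algorithmic}[1]
\Require Profile $(\eps_0,L)$, decision $x$, $w\in(0,1]$, $h\ge0$
\For{$j=0,\ldots,m$}
\State $\eta_j\gets w\eps_j/3$ and $\lambda_j\gets L(2\eps_j)+h+j+1$
\State $v_j\gets\textsc{QMC}(x,\eta_j,\lambda_j)$ and
$I_j\gets[v_j-\eta_j,\,v_j+\eta_j]$
\EndFor
\State Let $j_0$ be the least $j$ with $I_j\cap\cdots\cap I_m\ne\emptyset$
\State \Return the midpoint of $I_{j_0}\cap\cdots\cap I_m$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:muse} uses this estimator in an elimination scheme. Whereas
\textsc{QUEST} keeps every decision that is not clearly inferior,
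\textsc{MUSE} keeps a predetermined number $k_{s+1}$ after round $s$. It may
discard $x^\star$, provided that a decision of nearly the same value survives.

\begin{algorithm}[ht]
\caption{\textsc{MUSE}: \textbf{Mu}ltiscale \textbf{S}equential
\textbf{E}limination}\label{alg:muse}
\begin{algorithmic}[1]
\Require Profile $(\eps_0,L)$, decision set $\X$, number of rounds $r\ge1$
\State $r\gets\min\{r,\log^*K\}$ \Comment{This leaves $\ell_r$ unchanged}
\State $b_s\gets\ell_{r+1-s}$ for $s=1,\ldots,r+1$
\State $k_1\gets K$ and $k_s\gets\lceil K/b_s^3\rceil$ for $s=2,\ldots,r+1$
\Comment{$k_{r+1}=1$}
\State $\B_1\gets\X$ and $s\gets1$
\While{$k_s>1$}
\State $w_s\gets2^{-s-1}$ and $h_s\gets s+1+\log(k_s/k_{s+1})$
\State $\hat y_s(x)\gets\textsc{MQMC}(x,w_s,h_s)$ for each $x\in\B_s$
\State Let $\B_{s+1}$ hold the $k_{s+1}$ members of $\B_s$ with the largest
estimates, ties broken by index
\State $s\gets s+1$
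\EndWhile
\State \Return the single member of $\B_s$
\end{algorithmic}
\end{algorithm}

\subsection{Rate-Optimality Analysis}

Assumption~\ref{ass} is in force in the next three lemmas. The first shows
that the multiscale estimator follows the whole profile at a price
proportional to its cost.

\begin{lemma}\label{lem:est}
$\textsc{MQMC}(x,w,h)$ makes at most $16C_0\sigma w^{-1}(J+h/\eps_0)$ queries.
Its output $\hat y$ satisfies
$\PP(|\hat y-y(x)|\ge w\eps)\le e^{-L(\eps)-h}$ for all $\eps\ge\eps_0$.
\end{lemma}

The second lemma controls the value lost in round $s$, which is
$D_s=\max_{x\in\B_s}y(x)-\max_{x\in\B_{s+1}}y(x)$. A large loss requires either
a bad estimate of the best active decision or bad estimates of all survivors.

\begin{lemma}\label{lem:round}
For every executed round $s$ and every $\eps\ge\eps_0$, we have
$\PP(D_s\ge2^{-s}\eps)\le2^{-s}e^{-L(\eps)}$.
\end{lemma}

The third lemma shows that the active set shrinks fast enough to pay for the
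greater accuracy of later rounds.

\begin{lemma}\label{lem:cost}
\textsc{MUSE} is an $r$-round algorithm with budget at most
$C_1\sigma K(J+\ell_r/\eps_0)$, where $C_1=1856\,C_0$.
\end{lemma}

Together, these lemmas give the converse of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:upper}
\textsc{MUSE} meets the profile $(\eps_0,L)$ on $\Mvar$. Consequently, on each
of $\Mtwo$, $\mathcal M$, and $\Mvar$, and for $1\le r\le\infty$, the least
budget with which an $r$-round algorithm can meet the profile is
\[
\Theta\left(\sigma K\int_{\eps_0}^\infty
\frac{L(\eps)+\ell_r}{\eps^2}\,d\eps\right).
\]
\end{theorem}

\begin{proof}
The losses telescope, so $G=\sum_sD_s$. Since $\sum_s2^{-s}\le1$, the event
$G\ge\eps$ implies $D_s\ge2^{-s}\eps$ for some $s$. Lemma~\ref{lem:round} and
a union bound give $\PP(G\ge\eps)\le e^{-L(\eps)}$. The displayed integral
equals $J+\ell_r/\eps_0$, so the second claim follows from
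Lemma~\ref{lem:cost} and Theorem~\ref{thm:lower}.
\end{proof}

Choosing a profile that grows logarithmically yields the minimax rates.

\begin{theorem}\label{thm:minimax}
Let $\mathcal C$ be $\mathcal M$ or $\Mvar$. For all $T\ge1$, $p\ge1$, and
$1\le r\le\infty$,
\[
\inf_{\mathcal A}\ \sup_{\nu\in\mathcal C}\ \bigl(\E_\nu[G^p]\bigr)^{1/p}
=\Theta\left(\min\left\{1,\frac{\sigma K(p+\ell_r)}{T}\right\}\right),
\]
where the infimum is over $r$-round algorithms with budget $T$. In
particular, the minimax expected optimality gap is
$\Theta(\min\{1,\sigma K/T\})$, and this rate is attained in $\log^*K$ rounds.
\end{theorem}

\begin{proof}
For the upper bound, consider for $\eps_0\le1/4$ the profile
\begin{equation}\label{eq:Lp}
L_p(\eps)=3+2p\log\frac{\min\{\eps,1/4\}}{\eps_0},
\qquad\text{which has}\qquad J\le\frac{3+2p}{\eps_0}\le\frac{5p}{\eps_0}.
\end{equation}
Suppose that a random variable $V\in[0,1]$ satisfies
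$\PP(V\ge\eps)\le e^{-L_p(\eps)}$ for $\eps\ge\eps_0$. Then
\[
\E[\min\{V,1/4\}^p]\le\eps_0^p+\int_{\eps_0}^{1/4}p\,\eps^{p-1}
(\eps_0/\eps)^{2p}\,d\eps\le2\eps_0^p .
\]
Since $V\le4\min\{V,1/4\}$, it follows that
\begin{equation}\label{eq:moment}
(\E[V^p])^{1/p}\le8\eps_0 .
\end{equation}
Now set $\eps_0=5C_1\sigma K(p+\ell_r)/T$. If $\eps_0>1/4$, any recommendation
has $G\le1\le4\eps_0$. Otherwise, \textsc{MUSE} with profile $L_p$ has budget
at most $T$ by Lemma~\ref{lem:cost}, and \eqref{eq:moment} applies to $V=G$.

For the lower bound, suppose that $(\E_\nu[G^p])^{1/p}\le R$ on $\Mtwo$, where
$R>0$. If $e^3R\le1/4$, Markov's inequality shows that the algorithm meets the
constant profile $L=3p$ with $\eps_0=e^3R$. Theorem~\ref{thm:lower} then gives
$e^3R\ge\sigma K(3p+\ell_r)/(264\pi T)$. In all cases, therefore,
$R\ge e^{-3}\min\{1/4,\ \sigma K(p+\ell_r)/(264\pi T)\}$.
\end{proof}

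\begin{remark}
For $p=1$, one, two, and three rounds incur overheads of order $\log K$,
$\log\log K$, and $\log\log\log K$ over the optimal rate, and none of these can
be reduced. The number of rounds needed for the optimal rate does not grow
with $T$.
\end{remark}

\section{False Selection and Unequal Variances}\label{sec:more}

This section applies the same tools to two other standard questions in R\&S.

The first concerns a fixed instance and a growing budget. For an instance
with a unique optimum, define the margin
$\Delta(\nu)=y(x^\star)-\max_{x\ne x^\star}y(x)$. Let
$\Gamma:(0,\infty)\to[0,\infty)$ be nondecreasing and constant on
$[1/4,\infty)$. We call $\Gamma$ \emph{attainable} on a class if there are
algorithms $\mathcal A_T$ with budgets $T=1,2,\ldots$ such that
\[
\liminf_{T\to\infty}\frac1T\log\frac1{\PP_\nu(\hat x\ne x^\star)}
\ge\Gamma(\Delta(\nu))
\]
for every $\nu$ in the class with a unique optimum. The convergence need not
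be uniform in $\nu$.

\begin{theorem}\label{thm:exponent}
Let $H=\int_0^\infty\Gamma(\Delta)\,\Delta^{-2}\,d\Delta$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is attainable on $\Mtwo$, then $H\le8\pi/(\sigma K)$.
\item[(b)] If $H\le1/(2C_1\sigma K)$, then $\Gamma$ is attainable on $\Mvar$ by
algorithms whose worst-case expected gap is also $O(\sigma K/T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a given $\Delta_0\le1/4$, part (b) provides an exponent of order
$\Delta_0/(\sigma K)$ on all instances with margin at least $\Delta_0$. It
also provides an exponent of order $\Delta/(\sigma K\log^2(1/\Delta))$ for all
$\Delta\le1/4$ at once. By part (a), no positive multiple of $\Delta$, or even
of $\Delta/\log(1/\Delta)$, is attainable for all small $\Delta$. This is
already so for two Bernoulli decisions. In contrast, classical equal
allocation has exponent at least $\Delta^2/(4\sigma^2K)$ on $\mathcal M$
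without knowing $\Delta$. A full quadratic improvement of that exponent is
thus impossible when the margin is unknown.
\end{remark}

The second question concerns decisions with different noise levels.

\begin{theorem}\label{thm:unequal}
Suppose that the means lie in $[0,1]$ and that
$\operatorname{Var}(Y(x,\xi_x))\le\sigma_x^2$ for known numbers
$\sigma_x\ge1/2$. With no limit on rounds, the minimax expected optimality gap
is $\Theta(\min\{1,T^{-1}\sum_x\sigma_x\})$.
\end{theorem}

\section{Conclusion}\label{sec:end}

We have determined, up to universal constants, the budget that quantum
discrete simulation optimization needs for any confidence profile and any
number of rounds. The result gives the minimax expected gap without
logarithmic factors, all higher moments of the gap, and the attainable
false-selection exponents as functions of the margin.

Our results count queries to noiseless oracles. The constants are large and
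have not been optimized, and we make no claim about performance at small
budgets. Open directions include unknown variances, guarantees that depend on
all the mean differences of an instance, and the corresponding
characterization when decisions can be queried in superposition.

\appendix
\section{Proofs for Section~\ref{sec:lower}}

Write $\kl(a,b)$ for the divergence between Bernoulli laws with means $a$ and
$b$. Data processing, and the fact that binary entropy is at most $\log2$,
give for any laws $P,P'$ and any event $F$
\begin{equation}\label{eq:kl}
\KL(P\|P')\ge\kl(P(F),P'(F))\ge P(F)\log\frac1{P'(F)}-\log2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:com}}

\emph{Step 1: leaf probabilities.} Give decision $x$ the oracle $U(u)$ and keep
the other oracles fixed. Let $q_\tau(u)$ be the probability of leaf $\tau$.
Expand each instance-independent operation on the path to $\tau$ in Kraus
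operators. This writes $q_\tau(u)$ as a sum of squared norms of vectors. Each
vector is produced by fixed linear maps and by $N_x(\tau)$ queries to $x$. The
entries of $U(u)$, of its inverse, and of their controlled versions are
trigonometric polynomials of degree at most one. Hence $q_\tau$ is a
nonnegative trigonometric polynomial of degree at most $2N_x(\tau)$.

Since $U(u)$ is unitary for every real $u$, we have $\sum_\tau q_\tau(u)=1$.
Therefore, for every real $u$,
\[
D(u):=\sum_{\tau:\,q_\tau(0)>0}q_\tau(0)\log\frac{q_\tau(0)}{q_\tau(u)}
\in[0,\infty].
\]

\emph{Step 2: one polynomial.} Let $q$ be a nonnegative trigonometric
polynomial of degree at most $n$ with $q(0)>0$. By the Fej\'er--Riesz theorem,
\[
q(u)=A\prod_{k=1}^n|1-a_ke^{iu}|^2
\qquad\text{with }A>0\text{ and }|a_k|\le1 .
\]
For $0<\rho<1$, let $\Pi_\rho(u)=(1-\rho^2)/(1-2\rho\cos u+\rho^2)$ be the
Poisson kernel. For $|a|\le1$ we have
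\begin{equation}\label{eq:factor}
|1-a|\le\frac{2}{1+\rho}\,|1-\rho a|,\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}\Pi_\rho(u)\log|1-ae^{iu}|\,du=\log|1-\rho a| .
\end{equation}
The inequality is the estimate behind \citet{rivlin1960}. It follows from
\[
(1+\rho)(1-a)=(1-\rho a)+(\rho-a),\qquad
|1-\rho a|^2-|\rho-a|^2=(1-\rho^2)(1-|a|^2)\ge0 .
\]
For $|a|<1$, the identity in \eqref{eq:factor} is the Poisson formula for the
harmonic function $\zeta\mapsto\log|1-a\zeta|$. For $|a|=1$, apply it to $ta$
and let $t\uparrow1$. Dominated convergence applies because
$|1-ae^{iu}|/2\le|1-tae^{iu}|\le2$.

Summing \eqref{eq:factor} over the factors of $q$ gives
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\Pi_\rho(u)\log\frac{q(0)}{q(u)}\,du
=2\sum_{k=1}^n\log\frac{|1-a_k|}{|1-\rho a_k|}
\le2n\log\frac2{1+\rho}.
\]

\emph{Step 3: averaging over leaves.} Apply Step 2 to each $q_\tau$ with
$q_\tau(0)>0$, multiply by $q_\tau(0)$, and sum over the finitely many leaves:
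\[
\frac1{2\pi}\int_{-\pi}^{\pi}\Pi_\rho(u)D(u)\,du
\le4\,\E_\nu[N_x]\log\frac2{1+\rho}.
\]
Divide by $1-\rho$ and let $\rho\uparrow1$. The right side tends to
$2\E_\nu[N_x]$. For $u\ne0$, the ratio $\Pi_\rho(u)/(1-\rho)$ tends to
$1/(1-\cos u)\ge2/u^2$. Since $D\ge0$, Fatou's lemma gives
\begin{equation}\label{eq:angle}
\int_{-\pi}^{\pi}\frac{D(u)}{u^2}\,du\le2\pi\,\E_\nu[N_x].
\end{equation}

\emph{Step 4: from angles to means.} Put $z=\sigma\sin2u$ with
$0<|u|\le\frac12\arcsin(1/(2\sigma))\le\pi/4$. Then
$D(u)=\KL(\PP_\nu\|\PP_{\nu^z})$, and
\[
\frac1{z^2}\frac{dz}{du}=\frac{2\cos2u}{\sigma\sin^22u}
=\frac1{2\sigma}\left(\frac1{\sin^2u}-\frac1{\cos^2u}\right)
\le\frac{\cot^2u}{2\sigma}\le\frac1{2\sigma u^2}.
\]
The lemma follows from \eqref{eq:angle} and $D\ge0$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

It suffices to prove the following two inequalities and add them:
\begin{equation}\label{eq:two}
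8\pi T\ge\sigma KJ,\qquad 256\pi T\ge\sigma K\ell_r/\eps_0 .
\end{equation}

\paragraph{The first inequality.}
Let $\nu$ give every decision the oracle $\Q[0]$. Fix $x$, and define $\nu^z$
as in Lemma~\ref{lem:com}. If $\PP_\nu(\hat x=x)\le1/2$, take
$F=\{\hat x\ne x\}$ and consider $z\in[\eps_0,1/2]$. Otherwise take
$F=\{\hat x=x\}$ and consider $z\in[-1/2,-\eps_0]$. In both cases
$\PP_\nu(F)\ge1/2$, and under $\nu^z$ the event $F$ implies $G=|z|$. Hence
$\PP_{\nu^z}(F)\le e^{-L(|z|)}$. By \eqref{eq:kl} and $L\ge3$,
\[
\KL(\PP_\nu\|\PP_{\nu^z})\ge\tfrac12L(|z|)-\log2\ge\tfrac14L(|z|).
\]
Lemma~\ref{lem:com} and \eqref{eq:J} now give
\begin{equation}\label{eq:perarm}
\E_\nu[N_x]\ge\frac{\sigma J}{8\pi}.
\end{equation}
Summing over $x$ proves the first inequality.

\paragraph{The second inequality.}
If $\ell_r<32$, the second inequality follows from the first and
$J\ge3/\eps_0$. Assume that $\ell_r\ge32$, so that $r$ is finite, and suppose
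that the inequality fails. Put $b_s=\ell_{r+1-s}$ for $1\le s\le r+1$, and put
$\kappa=2\pi\eps_0/\sigma$. Then
\[
b_1\ge32,\qquad b_{s+1}=e^{b_s}\ge2b_s,\qquad b_{r+1}=K,\qquad
\frac{\kappa T}{K}\le\frac{b_1}{128}.
\]

\emph{Step 1: two random instances.} Let $X$ be uniform on $\X$.
Independently, let $(Z_x)_{x\in\X}$ be independent with density $2\eps_0/z^2$
on $[\eps_0,2\eps_0]$. Under the law $P'$, run the algorithm with oracle
$\Q[-Z_x]$ for every $x$. Under the law $P$, do the same except that decision
$X$ has oracle $\Q[0]$. Under $P'$, the index $X$ is independent of the run.
Under $P$, every recommendation other than $X$ has gap at least $\eps_0$, so
\begin{equation}\label{eq:success}
P(\hat x=X)\ge1-e^{-3}.
\end{equation}

\emph{Step 2: the first large allocation.} Set $t_0=0$ and
$t_s=2^{-s-4}b_s/\kappa$ for $1\le s\le r$. This sequence is nondecreasing.
Let $S$ be the first $s\le r$ with $\sum_{j\le s}n_j(X)>t_s$, and put $S=r+1$
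if there is none. Define
\[
F_s=\{S=s\}\quad(1\le s\le r),\qquad F_{r+1}=\{S=r+1,\ \hat x=X\}.
\]
These events cover $\{\hat x=X\}$. We claim that
\begin{equation}\label{eq:stop}
\kl(P(F_s),P'(F_s))\le\kappa t_{s-1}\qquad(1\le s\le r+1).
\end{equation}

To see this, fix $s$ and condition on $X=x$ and on $(Z_{x'})_{x'\ne x}$. Cut
the tree at the announcement of round $\min\{S,s\}$, where round $r+1$ means
the end of the run. The cut tree is again admissible, with arbitrary
recommendations at its leaves, and its leaf determines whether $F_s$ occurs.
All rounds completed before the cut respect their thresholds, so the cut tree
queries $x$ at most $t_{s-1}$ times on every path. By Lemma~\ref{lem:com}, the
divergence between its leaf laws under $P$ and under $P'$, averaged over
$Z_x$, is at most $2\eps_0\cdot\pi t_{s-1}/\sigma=\kappa t_{s-1}$. Data
processing and the joint convexity of $\kl$ give \eqref{eq:stop}.

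\emph{Step 3: bounding the events.} For $s\le r$, independence under $P'$ and
Markov's inequality give
\[
P'(F_s)\le\frac{T}{Kt_s}\le\frac{2^{s-3}b_1}{b_s}.
\]
Since $t_0=0$, \eqref{eq:stop} yields $P(F_1)=P'(F_1)\le1/4$. For
$2\le s\le r$, we have $2^{s-3}b_1\le b_{s-1}$, and so
$P'(F_s)\le b_{s-1}e^{-b_{s-1}}\le e^{-b_{s-1}/2}$. The last bound also holds
for $s=r+1$, because $P'(F_{r+1})\le1/K=e^{-b_r}$. By \eqref{eq:kl} and
\eqref{eq:stop}, for $2\le s\le r+1$,
\[
P(F_s)\le\frac{2^{-s-3}b_{s-1}+\log2}{b_{s-1}/2}
\le2^{-s-2}+\frac2{b_{s-1}}.
\]
Summing gives $P(\hat x=X)\le1/4+1/8+4/b_1\le1/2$. This contradicts
\eqref{eq:success} and proves \eqref{eq:two}.\qed

\section{Proofs for Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:est}}

Since $\eps_m<1/2$, each $\eta_j$ is below $\sigma$, and Lemma~\ref{lem:qmc}
applies. Given $\eps\ge\eps_0$, let $j\le m$ be the largest index with
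$\eps_j\le\eps$. Then $L(\eps)\le L(2\eps_j)$. Indeed, either $\eps<2\eps_j$, or
$j=m$ and both arguments are at least $1/4$. The probability that one of
$I_j,\ldots,I_m$ misses $y(x)$ is at most
\[
\sum_{i=j}^me^{-\lambda_i}\le e^{-L(2\eps_j)-h}\sum_{i\ge0}e^{-i-1}
\le e^{-L(\eps)-h}.
\]
If none of them misses $y(x)$, then $j_0\le j$. The output and $y(x)$ then both
lie in $I_j$, so they differ by at most $2\eta_j<w\eps$.

For the query count, monotonicity of $L$ gives
$L(2\eps_j)/\eps_j\le4\int_{2\eps_j}^{4\eps_j}L(\eps)\eps^{-2}d\eps$. Also
$\sum_{j\ge0}(h+j+1)/\eps_j=(2h+4)/\eps_0$. Using $1/\eps_0\le J/3$, the number
of queries is at most
\[
\frac{3C_0\sigma}{w}\sum_{j=0}^m\frac{\lambda_j}{\eps_j}
\le\frac{3C_0\sigma}{w}\left(4J+\frac{2h+4}{\eps_0}\right)
\le\frac{16C_0\sigma}{w}\left(J+\frac h{\eps_0}\right).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:round}}

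Condition on the record before round $s$, and let $x^\circ$ maximize $y$ on
$\B_s$. Call $x\in\B_s$ \emph{bad} if $|\hat y_s(x)-y(x)|\ge w_s\eps$. By
Lemma~\ref{lem:est}, each decision is bad with probability at most
$\beta=e^{-L(\eps)-h_s}$.

Suppose that $D_s\ge2^{-s}\eps=2w_s\eps$. Then $x^\circ$ was discarded, and every
$x\in\B_{s+1}$ satisfies both $\hat y_s(x)\ge\hat y_s(x^\circ)$ and
$y(x)\le y(x^\circ)-2w_s\eps$. Hence either $x^\circ$ is bad or all $k_{s+1}$
survivors are bad. The expected number of bad decisions is at most
$k_s\beta$. Markov's inequality gives
\[
\PP(D_s\ge2^{-s}\eps)\le\left(1+\frac{k_s}{k_{s+1}}\right)\beta
\le2e^{-s-1}e^{-L(\eps)}\le2^{-s}e^{-L(\eps)},
\]
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}

Since $b_{r+1}=K$, we have $k_{r+1}=1$, so at most $r$ rounds are executed. In
each round, the algorithm announces the query bound of Lemma~\ref{lem:est} for
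every active decision. By the definitions of $k_{s+1}$ and $b_s$,
\[
h_s\le s+1+3\log b_{s+1}\le s+1+3b_s .
\]
In round one, $w_1=1/4$ and $h_1\le5\ell_r$. Its total allocation is therefore
at most $320\,C_0\sigma K(J+\ell_r/\eps_0)$.

For $2\le s\le r$ we have $r+1-s<\log^*K$. Hence $b_s>1$ and
$b_{s+1}=e^{b_s}\ge2b_s$, so that $b_s\ge2^{s-2}$. Together with \eqref{eq:J},
this gives
\[
w_s^{-1}\le8b_s,\qquad h_s\le6b_s,\qquad J+h_s/\eps_0\le3b_sJ .
\]
Round $s$ is executed only if $k_s\ge2$, in which case $k_s\le2K/b_s^3$. Its
total allocation is then at most
\[
\frac{2K}{b_s^3}\cdot16C_0\sigma\cdot8b_s\cdot3b_sJ
=\frac{768\,C_0\sigma KJ}{b_s}.
\]
Since $\sum_{s\ge2}1/b_s\le2$, the later rounds need at most
$1536\,C_0\sigma KJ$ queries in all. Adding round one completes the proof.\qed

\section{Proofs for Section~\ref{sec:more}}

\subsection{Proof of Theorem~\ref{thm:exponent}}

(a) Let $\nu$ give every decision the oracle $\Q[0]$. For each $T$, at least
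$K-1\ge K/2$ decisions satisfy $\PP_\nu(\hat x=x)\le1/2$ under $\mathcal A_T$.
One of them has $\E_\nu[N_x]\le2T/K$. Pass to a subsequence of budgets along
which this decision $x$ is the same. For $z\in(0,1/2]$, the instance $\nu^z$ has
unique optimum $x$ and margin $z$. Applying \eqref{eq:kl} to
$F=\{\hat x\ne x\}$ gives, along the subsequence,
\[
\liminf_T\frac1T\KL(\PP_\nu\|\PP_{\nu^z})\ge\frac{\Gamma(z)}2 .
\]
Lemma~\ref{lem:com} and Fatou's lemma yield
$\int_0^{1/2}\Gamma(z)z^{-2}dz\le4\pi/(\sigma K)$. Because $\Gamma$ is constant
on $[1/4,\infty)$, this integral is at least $H/2$.

(b) Put $\eps_0=12C_1\sigma K/T$. If $\eps_0>1/4$, recommend any decision, so
that $G\le4\eps_0$. Otherwise, run \textsc{MUSE} with $r=\infty$ and the profile
$L=L_1+T\Gamma$, where $L_1$ is given by \eqref{eq:Lp}. Its budget is at most
$C_1\sigma K(6/\eps_0+TH)\le T$. Since $L\ge L_1$, inequality
\eqref{eq:moment} gives $\E_\nu[G]\le8\eps_0$. Once $T$ is large enough that
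$\eps_0\le\min\{1/4,\Delta(\nu)\}$, we also have
$\PP_\nu(\hat x\ne x^\star)=\PP_\nu(G\ge\Delta(\nu))\le
e^{-T\Gamma(\Delta(\nu))}$.\qed

\subsection{Proof of Theorem~\ref{thm:unequal}}

Let $\Sigma=\sum_x\sigma_x$. For the lower bound, give decision $x$ the
two-point oracles with outputs $1/2\pm\sigma_x$. The proof of
Lemma~\ref{lem:com} places no condition on the other oracles, so
\eqref{eq:perarm} holds with $\sigma_x$ in place of $\sigma$. Meeting a profile
therefore requires $T\ge\Sigma J/(8\pi)$. Suppose that the worst-case expected
gap is at most $R>0$ and that $e^3R\le1/4$. Then the constant profile $L=3$ is
met with $\eps_0=e^3R$, and so $e^3R\ge3\Sigma/(8\pi T)$.

For the upper bound, put $\eps_0=(12C_1+224C_0)\Sigma/T$. As before, we may
assume that $\eps_0\le1/4$. Use the profile $L_1$ throughout. Let
$\bar\sigma=\max_x\sigma_x$, and form the groups
\[
\X_g=\{x:\ 2^{-g-1}\bar\sigma<\sigma_x\le2^{-g}\bar\sigma\},\qquad g\ge0 .
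\]
In each nonempty group, select $x_g$ by \textsc{MUSE} with $r=\infty$ and noise
bound $2^{-g}\bar\sigma$. A singleton group needs no queries. Then estimate
$y(x_g)$ by $\textsc{MQMC}(x_g,1,g+1)$ with the same noise bound, and recommend
the $x_g$ with the largest estimate. By Lemmas~\ref{lem:est}
and~\ref{lem:cost}, the number of queries is at most
\[
\sum_{g\ge0}\frac{2^{-g}\bar\sigma}{\eps_0}
\Bigl(6C_1|\X_g|+16C_0(g+6)\Bigr)
\le\frac{12C_1\Sigma+224C_0\bar\sigma}{\eps_0}\le T .
\]

By \eqref{eq:moment}, the selection in the group containing $x^\star$ loses at
most $8\eps_0$ in expectation. Let $V$ be the largest absolute error of the
final estimates, truncated at one. For $\eps\ge\eps_0$, a union bound gives
$\PP(V\ge\eps)\le e^{-L_1(\eps)}\sum_ge^{-g-1}\le e^{-L_1(\eps)}$, so
$\E[V]\le8\eps_0$. The final comparison loses at most $2V$. Hence
$\E[G]\le24\eps_0$.\qed

\end{document}
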